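\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{introex}{Example}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\Chi{{\mathbb X}}
\def\Of{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\cG{{\mathcal G}}
\def\cE{{\mathcal E}}
\def\cV{{\mathcal V}}
\def\cN{{\mathcal N}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cI{{\mathcal I}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\Mat{{\rm Mat}}
\def\Hom{{\rm Hom}}
\def\Tot{{\rm Tot}}
\def\Spec{{\rm Spec}\,}
\def\reg{{\rm reg}}

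\begin{document}
\title[Singularities of equivariant embeddings]
{On singularities of embeddings\\ of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, every singularity of an
algebraic variety occurs, up to a smooth factor, on a quasiaffine
$\SL(n)$-variety whose smooth locus is a single orbit. Every isolated
singularity occurs on such a variety with exactly two orbits. If
nonreductive groups are admitted, the varieties can be taken affine.
It follows that every normal singularity occurs on the affine closure
of $G/H$ for a Grosshans subgroup $H\subset G$. It occurs on a small
embedding of $G/H$ for a Grosshans extension $H\subset G$ if and only
if its $\ZZ$-graded canonical algebra is finitely generated.
\end{abstract}

\maketitle

\section*{Introduction}

A basic question about an equivariant embedding $G/H\subset X$ is what
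$X$ looks like along the boundary. In small complexity, the answer is
restrictive: spherical varieties have rational singularities~\cite{Po},
and in complexity one the local structure is still governed by the
data of the Luna--Vust theory, see~\cite{LuVu} and~\cite{Ti}.
Arzhantsev and Hausen~\cite{ArHa} treated a class of embeddings of
arbitrary complexity, namely the normal ones with small boundary,
i.e., with boundary of codimension at least two. Under a finite
generation hypothesis, they classified the $A_2$-maximal ones by
collections of cones, and gave combinatorial criteria for local
factoriality and $\mathbb Q$-factoriality. This leaves the question
which singularities such embeddings can have. More generally, one may
ask what an open orbit, a small boundary, or finiteness of the number
of orbits implies for the singularities of a variety.

In this article we show that the first two conditions impose no
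restriction, apart from the normality which is part of the second, and
that the third imposes none on isolated singularities. We work over an
algebraically closed field $\KK$ of characteristic zero. As usual,
a singularity $(Y,y)$ is said to {\em occur\/} on a variety $X$ if
some pointed scheme admits smooth pointed morphisms to $(Y,y)$ and to
$(X,x)$, where $x\in X$. The following special case shows the kind of
group we use.

\begin{introex}
Let $f$ be a polynomial on $\KK^n$ with $f(0)=0$ and an isolated
critical point at the origin. Let $M_k$ be the space of $n\times n$
matrices whose entries are forms of degree $k$ on $\KK^n$. Then
$G_1=\GL(n)\ltimes M_k$ acts on $\KK^n\times\Mat(n)$ by
$$
\gamma\cdot(x,h)=(\gamma x,h\gamma^{-1}),
\qquad
a\cdot(x,h)=(x,h+a(x)).
$$
Let $P$ be the affine span of the $G_1$-orbit of the polynomial
$f(hx)$, and set
$$
X \ := \ \{(x,h,F)\in\KK^n\times\Mat(n)\times P;\ F(x,h)=0\}.
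$$
The syzygies among the differences of elements of $P$ give a vector
group $Q$, acting on $X$ by translations in the last factor. For
large $k$, the group $G_1\ltimes Q$ has an invariant open subset in
$X$ that consists of two orbits, and the singularity along the smaller
one is that of $f=0$; see Example~\ref{hyper}.
\end{introex}

This construction perturbs the equation $f$ freely, which is not
possible for the equations of a general singularity. Nevertheless, the
conclusion always holds; see Theorem~\ref{main} for the full statement.

\begin{introthm}
Every singularity $(Y,y)$ of a variety occurs on a quasiaffine
$\SL(n)$-variety whose smooth locus is one orbit. It also occurs on an
affine variety whose smooth locus is one orbit of a group
$\SL(n)\ltimes Q$, with a vector group $Q$. If $y$ is an isolated
singular point, then both varieties can be chosen to consist of
exactly two orbits.
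\end{introthm}

No assumption is made on $Y$: it need not be normal, Cohen--Macaulay,
quasihomogeneous or defined over a number field. For comparison,
complete normal two-orbit varieties of connected reductive groups are
spherical, as conjectured by Luna, and they have been
classified~\cite{CF}. So the $\SL(n)$-variety with two orbits cannot
be required to be complete.

The second result determines the singularities in the setting
of~\cite{ArHa}. There, $G$ is a connected linear algebraic group
whose character group and Picard group are trivial. A subgroup $H$ is
Grosshans if $G/H$ is quasiaffine and $\Of(G)^H$ is finitely
generated~\cite{Gr}. A connected subgroup is a Grosshans extension if
the common kernel of its characters is Grosshans. In the following
statement, which is Theorem~\ref{small}, the group $G$ varies in this
class.

\begin{introthm}
Let $(Y,y)$ be a normal singularity.
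\begin{enumerate}
\item It occurs on $\Spec\Of(G)^H$ for a connected Grosshans subgroup
$H\subset G$.
\item It occurs on a small equivariant $G/H$-embedding with a
Grosshans extension $H\subset G$ if and only if
$\bigoplus_{k\in\ZZ}\Of_Y(kK_Y)$ is of finite type near $y$.
\item It occurs on a factorial variety $\Spec\Of(G)^H$ with a
Grosshans subgroup $H\subset G$ if and only if $K_Y$ is Cartier at $y$.
\end{enumerate}
\end{introthm}

Universality theorems for singularities go back to Mn\"ev~\cite{Mn}
and Vakil~\cite{Va}; these concern moduli spaces, and their method
does not produce an open orbit. Transitivity on the smooth locus is
familiar from flexible varieties~\cite{AFKKZ}, where the acting group
is in general of infinite dimension. We do not decide whether the
small embeddings can be chosen projective, or whether $G$ can be
chosen reductive in the second theorem.

Let us describe the proof. We look for a smooth morphism from an
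\'etale neighbourhood of $y$ to a quotient stack that sends the whole
smooth locus to one point. In Section~\ref{sec:1} we show that the
existence of such a morphism is inherited by transversal zero loci of
{\em arbitrary\/} sections of equivariant bundles. The mechanism is
that of the example, combined with the estimate behind finite
determinacy, compare~\cite{To}. In Section~\ref{sec:2} we construct an
algebraic substitute for a tubular neighbourhood of a singular
variety. It is obtained by iterated affine modifications~\cite{KZ},
and it has a formal retraction by a lemma of Elkik~\cite{El}. In
Section~\ref{sec:3} we cut the variety out of its tube, using a local
form of the sprays of~\cite{Gro} and Artin approximation~\cite{Ar}.
Section~\ref{sec:4} contains examples.

\tableofcontents

\section{Homogeneous models}
\label{sec:1}

The aim of this section is to prove Propositions~\ref{cut}
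and~\ref{kernel}, which are the only tools needed later to produce
group actions.

Schemes are of finite type over $\KK$, varieties are integral, and
points are closed points. By a {\em linear stack\/} we mean a quotient
stack $\cX=[Z/G]$ of a quasiaffine scheme by a linear algebraic group.
Locally closed substacks of linear stacks are linear. Since $Z$ is
quasiaffine, each coherent sheaf on $\cX$ is a quotient of
$V\otimes\Of$ for a finite-dimensional $G$-module $V$.

In presenting a linear stack, one may assume $G=\SL(n)$, or
$G=\GL(n)$. Indeed, by Chevalley's theorem, $G$ is isomorphic to the
stabilizer of a vector in a module over some $\GL(m)\times\KK^*$.
Embed the latter reductive group into $\Gamma=\SL(n)$ or $\GL(n)$.
Then $\Gamma/G$ is quasiaffine, hence so is $\Gamma\times_GZ$, and
$\cX=[(\Gamma\times_GZ)/\Gamma]$.

Consider a smooth morphism $\pi\colon S\to\cX$ from a scheme to a
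linear stack. We replace $\cX$ with the open substack $\pi(S)$
whenever this is convenient. Let $p,q$ be the projections of
$\cG:=S\times_\cX S$ to $S$, let $\cI\subset\Of_\cG$ be the ideal of
the diagonal, and let $A=T_{S/\cX}$ be the relative tangent bundle,
which is dual to $\cI/\cI^2$. If $E=\pi^*\cE$ with $\cE$ coherent,
then $p^*E=q^*E$ canonically, and a section $\sigma$ of $E$ gives
$$
\delta\sigma \ := \ q^*\sigma-p^*\sigma \ \in \ \cI\cdot p^*E.
$$
Its class modulo $\cI^2\cdot p^*E$ is the linear map $A\to E$,
$\xi\mapsto\xi\sigma$, of differentiation along the fibres of $\pi$.
We denote the image of this map by $A\sigma$. Thus,
\begin{equation}
\label{taylor}
\delta\sigma \ \in \ \cI\cdot p^*(A\sigma)+\cI^2\cdot p^*E.
\end{equation}
By flat descent, a submodule $N\subset E$ comes from $\pi(S)$ if and
only if $p^*N=q^*N$. In that case, the class of $\sigma$ in $E/N$
comes from $\pi(S)$ if and only if $\delta\sigma\in p^*N$.

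A {\em pair\/} $(S,U)$ consists of a scheme $S$ with a base point and
a smooth open subset $U\subset S$ whose closure contains the base
point. We treat pairs as germs: $S$ may be replaced, without further
mention, by an affine open neighbourhood of the base point.

\begin{definition}
A {\em model\/} of a pair $(S,U)$ is a smooth morphism
$\pi\colon S\to\cX$ to a linear stack such that $U=\pi^{-1}(\pi(U))$
holds and all points of $U$ have isomorphic images. Then
$\pi(U)\cong BH$ with a group $H$, the {\em isotropy group\/} of the
model. A vector bundle on $U$ is {\em equivariant\/} if it is
isomorphic to the pullback of a vector bundle on $\pi(U)$.
\end{definition}

In concrete terms, if $\pi$ is given by a morphism $S\to Z$, then
$G\times S\to Z$ is smooth, and $U$ is the inverse image of an open
orbit $G/H\subset Z$. The next notions serve to keep track of $H$.

\begin{definition}
\label{dom}
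Let $(S',U')\to(S,U)$ be a morphism of pairs. A model
$\pi'\colon S'\to\cX'$ {\em dominates\/} a model $\pi\colon S\to\cX$
if there is a compatible morphism $\cX'\to\cX$ such that the map
$H'\to H$ of isotropy groups is surjective with connected kernel, and
every character of this kernel extends to a character of $H'$ whose
line bundle on $U'$ is trivial.

A morphism of stacks is {\em tight\/} if it is injective on
isomorphism classes of points, and surjective on their automorphism
groups with vector groups as kernels.
\end{definition}

\begin{remark}
\label{rules}
The following properties will be used throughout.
\begin{enumerate}
\item Domination is transitive. If $\pi'$ dominates $\pi$, then
equivariant bundles on $U$ pull back to equivariant bundles on $U'$,
and every equivariant line bundle on $U'$ arises in this way, up to
isomorphism.
\item If, moreover, $S'=S$, then $T_{S/\cX'}\to T_{S/\cX}$ is
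surjective over $U'$. Indeed, both are extensions of $T_{U'}$ by the
adjoint bundles of the isotropy groups.
\item The composition of a smooth pointed morphism $S'\to S$ with a
model is a model, and it dominates the given one.
\item Let $\pi\colon S\to\cX$ be smooth, and let a smooth subscheme
$C\subset S$ be the inverse image of a locally closed substack with
only one point. If the closure $\overline C$ contains the base point,
then $\pi$ restricts to a model of $(\overline C,C)$, because taking
closures commutes with smooth base change.
\end{enumerate}
\end{remark}

We begin with the construction seen in the Introduction. It makes a
section invariant by letting it vary in an affine space. We write
$\Tot(\cV)$ for the total space of a vector bundle $\cV$.

\begin{lemma}
\label{syz}
Let $\pi\colon S\to\cX=[Z/G]$ be smooth, with $S$ affine and $Z$
quasiaffine. Let $\cN$ be a coherent subsheaf of $\cV=V\otimes\Of$,
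and let $\sigma$ be a section of $\pi^*\cV$ whose class modulo
$\pi^*\cN$ comes from a section $\bar\sigma$ of $\cV/\cN$. Suppose
that $A\sigma=\pi^*\cN$. Then $\sigma\colon S\to\Tot(\cV)$ factors
through a smooth morphism $S\to\cX'$ to a linear stack such that
\begin{enumerate}
\item $\cX'\to\Tot(\cV)$ is tight over the open set where $\cN$ is a
subbundle of $\cV$,
\item the image of $T_{S/\cX'}\to A$ is the kernel of
$\xi\mapsto\xi\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde\cN\subset\cV\oplus\Of$ be the sheaf of pairs $(v,t)$
with $v\equiv t\bar\sigma$ modulo $\cN$. It is an extension of $\Of$
by $\cN$. Choose an equivariant presentation on $Z$,
$$
Q\otimes\Of\ \longrightarrow\ P\otimes\Of\
\longrightarrow\ \widetilde\cN\ \longrightarrow\ 0,
$$
with $G$-modules $P$ and $Q$. The equation $t=1$ defines a closed
subscheme $Z'\subset Z\times P$. This is an affine bundle over $Z$
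under the vector bundle $\cP=\ker(t\colon P\otimes\Of\to\Of)$, and we
have an exact sequence
\begin{equation}
\label{pres}
Q\otimes\Of\ \longrightarrow\ \cP\ \longrightarrow\ \cN\
\longrightarrow\ 0.
\end{equation}
The vector group $Q$ acts on $Z'$ by fibrewise translations. Put
$\cX':=[Z'/(G\ltimes Q)]$. The component $v$ defines a $Q$-invariant
map $Z'\to Z\times V$, and hence a morphism $\cX'\to\Tot(\cV)$. Where
$\cN$ is a subbundle, \eqref{pres} shows that the nonempty fibres of
$Z'\to Z\times V$ are $Q$-orbits. This gives~(i).

As $S$ is affine, the section $(\sigma,1)$ of $\pi^*\widetilde\cN$
lifts to $\pi^*(P\otimes\Of)$. The lift is a $G$-equivariant map from
$\widetilde S:=S\times_\cX Z$ to $Z'$, and it defines $S\to\cX'$. The
base change of this morphism to $Z'$ is the action map
$Q\times\widetilde S\to Z'$. Both sides are smooth over $Z$, and the
relative differential is a map $(Q\otimes\Of)\oplus A\to\cP$, where
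we omit pullbacks. The induced map $A\to\cN$ is $\xi\mapsto\xi\sigma$,
which is surjective. By~\eqref{pres}, the relative differential is
surjective, so $S\to\cX'$ is smooth. Its kernel is the pullback of
$T_{S/\cX'}$, and~(ii) follows from~\eqref{pres} as well.
\end{proof}

The hypotheses of this lemma are restrictive. To meet them, we modify
a model so that it acts trivially modulo a prescribed ideal.

\begin{lemma}
\label{deep}
Let $\pi\colon S\to\cX$ be a model of $(S,U)$. Let $J\subset\Of_S$ be
an ideal such that $U':=S\setminus V(J)$ lies in $U$ and $(S,U')$ is a
pair. Then $(S,U')$ has a model $S\to\cX'$ dominating $\pi$ such that
\begin{enumerate}
\item $J$ comes from an ideal on $\cX'$,
\item under $\cG':=S\times_{\cX'}S\to\cG$, the ideal $\cI$ is mapped
into $J\Of_{\cG'}$,
\item the image of $T_{S/\cX'}\to A$ equals $JA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cX=[Z/\GL(n)]$. Near the base point, $\pi$ comes from a
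morphism $S\to Z$. Fix a closed embedding $S\subset\KK^m$ and
polynomials $g=(g_1,\dots,g_c)$ generating $J$ on $S$. Let $\GL(n)$
act on $M:=\Mat(n)\oplus\KK^m$ by left multiplication in the first
summand. The scheme $S_0:=Z\times\KK^m$ is the open part of the vector
bundle $[(Z\times M)/\GL(n)]$ where the matrix is invertible. Thus
$S_0$ is smooth over $\cX$, with relative tangent bundle
$M\otimes\Of$. It contains $S$ as a closed subscheme, which is smooth
over $\cX$ too. Hence, near the base point, $S$ is the zero scheme of
functions $h=(h_1,\dots,h_k)$ such that
$dh\colon M\otimes\Of\to\Of^k$ is surjective, and $A=\ker(dh)|_S$.

The group
$$
G_1 \ := \ (\GL(n)\times\GL(c))\ltimes\Hom(\KK^c,M)
$$
acts on $Z\times M\times\KK^c$, where $a\in\Hom(\KK^c,M)$ sends
$(z,v,w)$ to $(z,v+aw,w)$. Embed $S$ into $S_0\times\KK^c$ by $w=g$,
and let $S_1$ be a small affine neighbourhood of the base point in
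$S_0\times\KK^c$. It maps smoothly onto an open substack $\cX_1$ of
$[(Z\times M\times\KK^c)/G_1]$. The map of relative tangent bundles
induced by $\cX_1\to\cX$ is
$$
A_1=(\Mat(c)\oplus\Hom(\KK^c,M))\otimes\Of
\ \to\ (M\oplus\KK^c)\otimes\Of,
\qquad (b,a)\mapsto(aw,bw).
$$
Represent the points of $S_1$, with values in any $\KK$-algebra, by
triples having the unit matrix as their matrix entry. Then the
following is clear from the action.
\begin{itemize}
\item[$(*)$] If an element of $G_1$ maps a point of $S_1$ with $w=0$
to a point of $S_1$, then its $\GL(n)$-component is trivial, and the
two points coincide.
\end{itemize}

Consider the section $\sigma:=(h,w-g)$ of $\Of^{k+c}$ on $S_1$; its
zero scheme is $S$. Let $\cN:=(w_1,\dots,w_c)\Of^{k+c}$. By~$(*)$, the
class of $\sigma$ modulo $\cN$ comes from $\cX_1$. Moreover,
$$
(b,a)\sigma \ = \ (dh(aw),\ bw-dg(aw)),
$$
and thus $A_1\sigma=\cN$. Lemma~\ref{syz} provides a smooth morphism
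$S_1\to\cX_2$ along which $\sigma$ descends. Let $\cX'\subset\cX_2$ be
its zero locus. Then $S\to\cX'$ is smooth. The ideal $J$ is generated
by the $w_j$, which gives~(i), and~$(*)$ gives~(ii).

The group $\GL(c)\ltimes\Hom(\KK^c,M)$ is transitive on
$M\times(\KK^c\setminus\{0\})$. Its stabilizers are connected, and
their characters are powers of the determinant of $\GL(c)$, whose line
bundle on $S$ is trivial. Together with Lemma~\ref{syz}~(i), this
shows that $S\to\cX'$ is a model of $(S,U')$ dominating $\pi$.

The image of $T_{S/\cX'}\to A$ lies in $JA$ by~(ii). Conversely,
extend a local section of $A$ to a section $\eta$ of $\ker(dh)$, and
define $(b,a)$ by $aw=w_j\eta$ and $bw=w_j\,dg(\eta)$, taking all
columns but the $j$-th to be zero. Then $(b,a)\sigma=0$. By
Lemma~\ref{syz}~(ii), this element lifts locally to $T_{S_1/\cX_2}$,
whose restriction to $S$ is $T_{S/\cX'}$. Its image in $A$ is
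$g_j\eta$. This proves~(iii).
\end{proof}

\begin{lemma}
\label{section}
Let $\pi\colon S\to\cX$ be a model of $(S,U)$, let $\cE$ be a vector
bundle on $\pi(U)$, and let $\sigma$ be a section of $\pi^*\cE$ with
$A\sigma=\pi^*\cE$ on $U$. Then there are a model
$\pi_1\colon S\to\cX_1$ of $(S,U)$ dominating $\pi$, and a
factorization of $\pi_1$ through a smooth morphism
$\pi'\colon S\to\cX'$ to a linear stack, with the following property.
If $\cE_1$ is the pullback of $\cE$ to $\pi_1(U)$, then
$\sigma\colon U\to\Tot(\cE_1)$ factors through a tight morphism
$\pi'(U)\to\Tot(\cE_1)$ over $\cX_1$.
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the ideal of $\cX\setminus\pi(U)$, and
$J=\pi^*\mathcal J$. Extending the dual of $\cE$ to a coherent sheaf
and choosing generators, we embed $\cE$ as a subbundle into
$\cV=V\otimes\Of$ over $\pi(U)$. A surjection
$R\otimes\Of\to\mathcal J^l$ defines a section of $R^*\otimes\Of$
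without zeros on $\pi(U)$. Tensoring the embedding with this section,
for $l$ large, we achieve that $\sigma$ extends to a section of
$\pi^*\cV$ on $S$.

Let $\overline\cE\subset\cV$ be the sheaf of sections that lie in
$\cE$ over $\pi(U)$. Then $\sigma$ is a section of
$E:=\pi^*\overline\cE$, and $F:=A\sigma\subset E$ agrees with $E$ on
$U$. Fix $r\ge1$ with $J^rE\subset F$, and let $\pi_1$ be the model
given by Lemma~\ref{deep} for the ideal $J^r$. By part~(iii) of that
lemma,
$$
N \ := \ T_{S/\cX_1}\,\sigma \ = \ J^rF.
$$
We now work on $S\times_{\cX_1}S$. By part~(ii), each local section
$e$ of $F$ satisfies $\delta e\in p^*(J^rE)\subset p^*F$. Hence
$q^*F\subset p^*F$, and equality holds by symmetry. Thus $F$, and with
it $N$, comes from $\cX_1$. From~\eqref{taylor} we obtain
$$
\delta\sigma \ \in \ p^*(J^rF+J^{2r}E) \ = \ p^*N.
$$
So Lemma~\ref{syz} applies to $\pi_1$, $N$ and $\sigma$. Over
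$\pi_1(U)$, the descended sheaf is $\cE_1$ and the descended class of
$\sigma$ is zero. The assertion follows.
\end{proof}

We come to the two tools. Note that neither the sections in the first
one nor the homomorphisms in the second one are assumed to be
equivariant.

\begin{proposition}
\label{cut}
Let $\pi$ be a model of $(S,U)$, and let $E_1,\dots,E_r$ be
equivariant bundles on $U$. Consider closed subschemes
$U=U_0\supset\dots\supset U_r$, where $U_i$ is the zero scheme of a
section of $E_i|_{U_{i-1}}$. Suppose that $U_r$ is smooth of pure
codimension $\sum{\rm rk}\,E_i$ in $U$, and that its closure contains
the base point. Then $(\overline{U_r},U_r)$ has a model
dominating~$\pi$.
\end{proposition}

\begin{proof}
Locally, $U_r$ is defined by as many equations as its codimension.
Their differentials are therefore independent along $U_r$. In
particular, the section $\sigma$ defining $U_1$ is transversal to the
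zero section along $U_r$. As $A\to T_U$ is surjective, the open set
where $A\sigma=E_1$ contains $U_r$. By Lemma~\ref{deep} and
Remark~\ref{rules}~(ii), we may replace $U$ with this open set. Then
$U_1$ is smooth.

Apply Lemma~\ref{section}. The zero section of $\Tot(\cE_1)$ has only
one point. By tightness, so has its inverse image in $\pi'(U)$, and
the automorphism group of this point is an extension of the isotropy
group of $\pi_1$ by a vector group. Remark~\ref{rules}~(iv) gives a
model of $(\overline{U_1},U_1)$ dominating $\pi$. Now use induction
on $r$.
\end{proof}

\begin{proposition}
\label{kernel}
Let $\pi$ be a model of $(S,U)$, and let $E$ be an equivariant bundle
on $U$. Each of the following bundles is equivariant for a suitable
model of $(S,U)$ dominating $\pi$:
\begin{enumerate}
\item the kernel of a surjection $\Of_U^b\to E$,
\item the cokernel of an embedding $E\to\Of_U^b$ as a subbundle,
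\item any vector bundle on $U$ having a finite resolution by trivial
bundles.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement~(ii) is dual to~(i), and~(iii) follows from~(ii) by
induction. For~(i), use the trivial torsor to replace $\cX$ with
$\cX\times B\GL(b)$. The surjection becomes a section $\sigma$ of the
equivariant bundle $\Hom(\KK^b,E)$, and already the summand
$\Mat(b)\otimes\Of$ of the relative tangent bundle maps onto this
bundle under $\xi\mapsto\xi\sigma$. Apply Lemma~\ref{section}.
The surjections from $\KK^b$ to a fibre of $E$ form one
$\GL(b)$-orbit. Thus $\pi'(U)$ has only one point, and $\pi'$ is a
model along which $\sigma$, and hence its kernel, descends.

The kernel of the map from the isotropy group of $\pi'$ to that of
$\pi$ is a successive extension of three groups: a vector group, the
kernel arising from the domination by $\pi_1$, and the stabilizer of a
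surjection in $\GL(b)$. The last one is connected, and its characters
are powers of the determinant, whose line bundle on $U$ is trivial.
Hence $\pi'$ dominates $\pi$.
\end{proof}

\section{Tubes}
\label{sec:2}

In this section no groups occur. Given a variety $W$ over a base $S$,
we embed it into a variety that retracts formally onto $W$ and is a
tower of affine bundles over the open set where $W\to S$ is smooth.

We first recall a special case of~\cite[Lemme~1]{El}. It is important
that the exponent does not depend on the algebra $R$, so we include
the short proof.

\begin{lemma}
\label{elkik}
Let $B$ be an affine $\KK$-algebra, $g\in B$, and let
$f=(f_1,\dots,f_m)$ be polynomials over $B$ in $z=(z_1,\dots,z_N)$
such that $B_g[z]/(f)$ is smooth over $B_g$. Then there is an $M>0$
with the following property. If $R$ is a $g$-adically complete
$B$-algebra without $g$-torsion, then each $z\in R^N$ with
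$f(z)\equiv0$ modulo $g^M$ is congruent modulo $g^2$ to a zero of $f$.
\end{lemma}

\begin{proof}
The conormal sequence splits over $B_g$. So there are $h\ge0$ and a
matrix $\mu$ over $B[z]$ with
$g^hf\equiv(\partial f/\partial z)\,\mu f$ modulo $(f)^2$. Put
$M:=2h+2$. If $f(z)\equiv0$ modulo $g^l$ with $l\ge M$, then
$z':=z-g^{-h}\mu(z)f(z)$ is congruent to $z$ modulo $g^{l-h}$, and
Taylor expansion gives $f(z')\equiv0$ modulo $g^{2l-2h}$. Since
$2l-2h>l$, the iteration converges.
\end{proof}

Fix an affine variety $S=\Spec B$ and nonzero functions
$g_1,\dots,g_c\in B$. Set $S_j:=S_{g_1}\cup\dots\cup S_{g_j}$ and
$S^\circ:=S_c$. The functions $g_1,\dots,g_j$ map $S_j$ to
$\KK^j\setminus\{0\}$; the coordinates on the latter are denoted by
$t_1,\dots,t_j$.

\begin{definition}
Consider a closed subvariety of
$S_j\times\KK^N\times\KK^{n_1}\times\dots\times\KK^{n_j}$, and write
$z,u^1,\dots,u^j$ for the blocks of coordinates. Let $T_i$ be its
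image under the projection forgetting $u^{i+1},\dots,u^j$. We call the
subvariety a {\em tower\/} if $T_0=S_j\times\KK^N$ holds, and each
$T_i\subset T_{i-1}\times\KK^{n_i}$ is an affine subbundle over
$T_{i-1}$, whose bundle of directions is the pullback of a subbundle
$E_i\subset\Of^{n_i}$ on $\KK^j\setminus\{0\}$.
\end{definition}

\begin{proposition}
\label{tube}
Let $W\subset S\times\KK^N$ be a closed subvariety that dominates $S$
and is smooth over $S^\circ$. Let $w\in W$ be a point over
$S\setminus S^\circ$. Then there is a closed subvariety
$$
T \ \subset \ S\times\KK^N\times\KK^{n_1}\times\dots\times\KK^{n_c}
$$
containing $W=W\times\{0\}$ such that
\begin{enumerate}
\item the part $T^\circ$ of $T$ over $S^\circ$ is a tower,
\item the surjection $\widehat\Of_{T,w}\to\widehat\Of_{W,w}$ has a
section as a map of local $B$-algebras.
\end{enumerate}
\end{proposition}

\begin{proof}
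We construct varieties $W=W_0\subset W_1\subset\dots\subset W_c=T$,
all smooth over $S^\circ$, such that $W_j$ is a tower over $S_j$, and
$W_{j+1}$ retracts formally at $w$ onto $W_j$ over~$S$. Suppose that
$W_j$ is given, with coordinates $z,u^1,\dots,u^j$ and ideal $I$.

\medskip\noindent{\em Step 1: the construction.}
As $\KK^j\setminus\{0\}$ is quasiaffine, there are polynomial matrices
$\lambda_i(t)$ whose kernel at each of its points is the fibre of
$E_i$. The vector $\lambda_i(g)u^i$ is constant on the fibres of
$T_i\to T_{i-1}$, so it is given by regular functions on $T_{i-1}$.
Replace $\lambda_i$ with the matrix obtained by stacking
$t_1^l\lambda_i,\dots,t_j^l\lambda_i$, where $l$ is large. Then these
functions are restrictions of polynomials $b_i$ over $B$. Thus $T_i$
is defined in $T_{i-1}\times\KK^{n_i}$ by the vanishing of
$$
F_i \ := \ \lambda_i(g)u^i-b_i(z,u^1,\dots,u^{i-1}).
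$$
The entries of $F_1,\dots,F_j$ lie in $I$, because $W_j$ is integral.
Add a tuple $F_{j+1}$ to obtain a system of generators of $I$. Let $M$
be the exponent of Lemma~\ref{elkik} for this system and the function
$g_{j+1}$, and set
$$
\tau \ := \ g_{j+1}^M,
\qquad
W_{j+1} \ := \ \Spec B[z,u][I/\tau],
\qquad
v^i \ := \ F_i/\tau.
$$
The new blocks of coordinates are
$(u^1,v^1),\dots,(u^j,v^j)$ and $v^{j+1}$. The variety $W_{j+1}$
contains $W_j$ as the locus $v=0$.

Where $\tau\ne0$, the variety $W_{j+1}$ is the affine space with
coordinates $z,u$. Over $S^\circ$, the embedding of $W_j$ is, \'etale
locally, that of a coordinate subspace. The modification commutes
with \'etale base change, and for a coordinate subspace it yields an
affine space. Hence $W_{j+1}$ is smooth over $S^\circ$.

\medskip\noindent{\em Step 2: the tower.}
For $i\le j$, define a subbundle $E_i'$ on $\KK^{j+1}\setminus\{0\}$
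by the conditions
$$
\lambda_iu=t_{j+1}^Mv,
\qquad
v\in{\rm im}\,\lambda_i.
$$
Where $t_{j+1}\ne0$, this is the graph of $t_{j+1}^{-M}\lambda_i$.
Where $(t_1,\dots,t_j)\ne0$, it is the kernel of a surjection of
vector bundles $\Of^{n_i}\oplus{\rm im}\,\lambda_i\to
{\rm im}\,\lambda_i$. So it is indeed a subbundle. Put $E'_{j+1}:=0$.
We claim that $W_{j+1}$ is a tower over $S_{j+1}$ with directions
$E'_i$. Where $\tau\ne0$, this is clear from the formula for $F_i$.

Locally on $S_j$, choose bases such that $u^i=(x^i,y^i)$ and
$\lambda_iu^i=(y^i,0)$. Write $F_i=(F_i',F_i'')$ and
$v^i=(v_i',v_i'')$ accordingly. Then $F_i'=y^i-b_i'$, so $z$, the
$x^i$ and the $F_i'$ are again coordinates, obtained by a triangular
substitution. In these coordinates, $T_i$ is given by
$F_1'=\dots=F_i'=0$. The entries of $F_i''$ depend only on
$z,u^1,\dots,u^{i-1}$ and vanish on $T_{i-1}$, so they lie in the
ideal of $F_1',\dots,F_{i-1}'$. It follows that $W_{j+1}$ is the
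affine space with coordinates $z$, $x^i$, $v_i'$, on which
$$
y^i \ = \ b_i'+\tau v_i'
$$
holds, while $v_i''$ and $v^{j+1}$ are polynomials in the coordinates
of the preceding blocks. This proves the claim.

\medskip\noindent{\em Step 3: the retraction.}
The ring $R:=\widehat\Of_{W_{j+1},w}$ has no $g_{j+1}$-torsion, since
$W_{j+1}$ is integral, and $g_{j+1}$ lies in its maximal ideal. The
coordinates $(z,u)$ satisfy the equations of $W_j$ modulo $\tau R$.
Lemma~\ref{elkik} corrects them modulo $g_{j+1}^2$ to a true solution,
which gives a local $B$-algebra map $\widehat\Of_{W_j,w}\to R$. Its
composition with the restriction to $W_j$ is the identity modulo the
square of the maximal ideal, and hence is an automorphism. Composing
with the inverse of this automorphism gives the desired section.
\end{proof}

\section{Embeddings with prescribed singularities}
\label{sec:3}

We now state the main results in full, and then prove them.

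\begin{theorem}
\label{main}
Let $y$ be a point of a variety $Y$. Then there are an \'etale
neighbourhood $Y'\to Y$ of $y$, a $G$-variety $X$ and a morphism
$\varphi\colon Y'\to X$ such that
\begin{enumerate}
\item the map $G\times Y'\to X$,
$(\gamma,y')\mapsto\gamma\cdot\varphi(y')$, is smooth and surjective,
\item the smooth locus of $X$ is one orbit $G/H$, and $H$ is connected,
\item each $G$-linearized line bundle on $G/H$ pulls back to a power
of the canonical bundle on $Y'_\reg$.
\end{enumerate}
One can take $G=\SL(n)$ and $X$ quasiaffine. One can also take
$G=\SL(n)\ltimes Q$, with an $\SL(n)$-module $Q$, and $X$ affine.
If $y$ is an isolated singular point, then in both cases $X$ can be
chosen to consist of two orbits.
\end{theorem}

A quasiaffine $\SL(n)$-variety admits an equivariant locally closed
embedding into a module. Thus we obtain the following.

\begin{corollary}
Every singularity of a variety occurs on the closure of an orbit in a
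finite-dimensional $\SL(n)$-module, for some $n$.
\end{corollary}

For a normal variety $Y$, we call
$\bigoplus_{k\in\ZZ}\Of_Y(kK_Y)$ its {\em canonical algebra}; note
that it has components of both signs. In the next statement, $G$ runs
through the connected linear algebraic groups with $\Chi(G)=0$ and
${\rm Pic}(G)=0$, where $\Chi$ denotes the character group.

\begin{theorem}
\label{small}
Let $y$ be a point of a normal variety $Y$.
\begin{enumerate}
\item The singularity $(Y,y)$ occurs on $\Spec\Of(G)^H$ for some $G$
and some connected Grosshans subgroup $H\subset G$.
\item It occurs on a small equivariant $G/H$-embedding for some
Grosshans extension $H\subset G$ if and only if the canonical algebra
is of finite type near~$y$. In this case, the embedding can be chosen
affine, with smooth locus $G/H$, and with two orbits if $y$ is an
isolated singular point.
\item It occurs on a factorial variety $\Spec\Of(G)^H$ for some
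Grosshans subgroup $H\subset G$ if and only if $K_Y$ is Cartier at $y$.
\end{enumerate}
\end{theorem}

The central step is the following relative statement, which combines
the two preceding sections.

\begin{proposition}
\label{relative}
Let $(W,w)\to(S,s)$ be a morphism of pointed affine varieties, and let
$\pi$ be a model of a pair $(S,S^\circ)$. Suppose that the inverse
image $W^\circ$ of $S^\circ$ is nonempty and smooth over $S^\circ$,
and that there is an exact sequence
$$
0\ \to\ E'\ \to\ T_{W^\circ/S}\ \to\ E''\ \to\ 0,
$$
where $E'$ and $E''$ are pullbacks of equivariant bundles on
$S^\circ$. Then $w$ has an \'etale neighbourhood $W'$ such that $W'$,
together with the inverse image of $W^\circ$, has a model
dominating $\pi$.
\end{proposition}

\begin{proof}
By Remark~\ref{rules}~(iii), we may assume $s\notin S^\circ$. Choose
nonzero generators $g_1,\dots,g_c$ of the ideal of
$S\setminus S^\circ$ and a closed embedding $W\subset S\times\KK^N$.
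Let $T$ be as in Proposition~\ref{tube}.

\medskip\noindent{\em Step 1: a model of the tube.}
The bundles $E_i$ on $\KK^c\setminus\{0\}$ have finite resolutions by
trivial bundles, by Hilbert's syzygy theorem. The same holds for their
pullbacks to $S^\circ$. By Proposition~\ref{kernel}, we may assume
that these pullbacks and the quotients $\Of^{n_i}/E_i$ are
equivariant. Now $T_0=S^\circ\times\KK^N$, and $T_i$ is the
transversal zero scheme of a section of $\Of^{n_i}/E_i$ on
$T_{i-1}\times\KK^{n_i}$. As $T$ is irreducible, the image of $w$ lies
in the closure of each $T_i$. Using Remark~\ref{rules}~(iii) and
Proposition~\ref{cut} alternately, we obtain a model of
$(T,T^\circ)$ dominating $\pi$.

\medskip\noindent{\em Step 2: a family of maps to $W$.}
Choose $\Of(S)$-derivations $\xi_1,\dots,\xi_k$ of $\Of(W)$ which
generate $T_{W^\circ/S}$ and such that the first $k'$ of them generate
$E'$. With new variables $a=(a_1,\dots,a_k)$, put
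$$
\theta \ := \ \sum a_i\xi_i,
\qquad
v \ := \ \theta(z) \ \in \ \Of(W)[a]^N.
$$
Then $\exp(\theta)\colon\Of(W)\to\Of(W)[[a]]$ is a homomorphism of
$\Of(S)$-algebras. By the chain rule, $\theta^{l+1}(z)$ is the product
of a matrix, homogeneous of degree $l$ in $a$, with $v$. Hence
$\exp(\theta)(z)=z+(1+\mu)v$ with a matrix $\mu$ vanishing for $a=0$.

Let $h_1,\dots,h_m$ generate the ideal of $W$ in $T$, and lift $v$ to
$T\times\KK^k$. Applying the section of Proposition~\ref{tube}~(ii),
we obtain a solution of the equations of $W\subset S\times\KK^N$ in
the completed local ring of $T\times\KK^k$ at $(w,0)$, of the form
\begin{equation}
\label{spray}
e \ = \ z+(1+\mu)v+\sum h_jr_j.
\end{equation}
Here the $r_j$ are vectors, and $\mu$ is a matrix vanishing at
$(w,0)$. That $e$ is a solution is a system of polynomial equations in
$\mu$ and the $r_j$. By Artin's theorem~\cite[Theorem~1.10]{Ar}, a
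formal solution of such a system is congruent, modulo the maximal
ideal, to a solution in the henselization. So we may assume that $\mu$
and the $r_j$ are regular on an \'etale neighbourhood $T'$ of $(w,0)$,
and that $1+\mu$ is invertible there. Let $U_0\subset T'$ be the
inverse image of $S^\circ$. By Step~1, the pair $(T',U_0)$ has a model
dominating $\pi$.

\medskip\noindent{\em Step 3: cutting out $W$.}
Let $U_1\subset U_0$ be the zero scheme of the section $e-z$ of
$\Of^N$. On $U_1$, the vector $z$ satisfies the equations of $W$. As
$T$ contains $W\times\{0\}$, both $(z,0)$ and $(z,u^1)$ lie in $T_1$.
Thus $u^1$ is a section of $E_1$ on $U_1$; let $U_2$ be its zero
scheme. For the same reason, $u^2$ is a section of $E_2$ on $U_2$, and
so on. We arrive at $U_{c+1}$, defined by $e=z$ and $u=0$. The $h_j$
vanish on it. So, by~\eqref{spray}, it is defined by the vanishing of
the $h_j$ and of $v$. In other words, $U_{c+1}$ is the inverse image
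in $T'$ of the total space of
$$
\cK \ := \ \ker\bigl(\Of^k_{W^\circ}\to T_{W^\circ/S}\bigr).
$$
It is smooth of dimension $\dim S+k$, its closure contains the base
point, and its codimension in $U_0$ equals $N+\sum{\rm rk}\,E_i$.
Proposition~\ref{cut} gives a model of
$(\overline{U_{c+1}},U_{c+1})$ dominating $\pi$.

By the choice of the $\xi_i$, there is an exact sequence
$0\to\cK'\to\cK\to\cK''\to0$, where $\cK'$ and $\cK''$ are the kernels
of surjections $\Of^{k'}\to E'$ and $\Of^{k-k'}\to E''$. The pullbacks
of $E'$ and $E''$ to $U_{c+1}$ are equivariant. By
Proposition~\ref{kernel}, we may assume the same for $\cK'$ and
$\cK''$. On $U_{c+1}$, the vector $a$ is a section of $\cK$. Take the
zero scheme of its image in $\cK''$, and then the zero scheme of the
resulting section of $\cK'$. This leaves the inverse image of
$W^\circ\times\{0\}$, which has codimension ${\rm rk}\,\cK$ in
$U_{c+1}$. Its closure $W'$ is the inverse image of $W\times\{0\}$ in
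$T'$, an \'etale neighbourhood of $w$. A last application of
Proposition~\ref{cut} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $y$ is smooth, a point will do for $X$. Otherwise, assume that
$Y\subset\KK^l$ is closed of codimension $r$. Let $\Delta$ be the
Jacobian matrix of $m$ generators of its ideal. Then $\Delta$ maps $Y$
to the variety $S$ of $m\times l$ matrices of rank at most $r$, and
$Y_\reg$ is the inverse image of the set $S^\circ$ of matrices of rank
$r$. The latter is one orbit of $L:=\GL(m)\times\GL(l)$. So
$\pi\colon S\to[S/L]$ is a model of $(S,S^\circ)$, with base point
$\Delta(y)$. Consider
$$
W \ := \ L\times Y \ \to \ S,
\qquad
(\alpha,\beta,x) \ \mapsto \ \alpha\Delta(x)\beta^{-1}.
$$
This map is smooth over $S^\circ$, and its fibre over $D\in S^\circ$
is a torsor over $Y_\reg$ under the stabilizer $L_D$. Moreover,
$\beta$ identifies $T_xY=\ker\Delta(x)$ with $\ker D$. Hence
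$T_{W^\circ/S}$ is an extension of the pullbacks of the two
equivariant bundles with fibres $\ker D$ and ${\rm Lie}\,L_D$.
Proposition~\ref{relative} gives a model of an \'etale neighbourhood
of $(1,1,y)$ in $W$. Imposing the equations $\alpha=1$ and $\beta=1$
by means of Proposition~\ref{cut}, we obtain an \'etale neighbourhood
$Y'$ of $y$ and a model of $(Y',Y'_\reg)$ dominating $\pi$.

Write its target as $[Z/\SL(n)]$ with $Z$ quasiaffine. Shrink $Y'$ to
an affine scheme on which the model comes from a morphism
$\varphi\colon Y'\to Z$. If $y$ is an isolated singular point, arrange
also that $Y'$ has only one singular point. Replace $Z$ with the image
of the smooth map $\SL(n)\times Y'\to Z$. Then $Z$ is reduced. Its
smooth locus is the image of $\SL(n)\times Y'_\reg$, which is one
dense orbit $\SL(n)/H$. Thus $Z$ is a variety, and in the isolated
case it has two orbits.

The group $L_D$ is an extension of
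$\GL(\ker D)\times\GL({\rm im}\,D)\times\GL({\rm coker}\,D)$ by a
unipotent group. So it is connected, and its character group is
generated by the three determinants. On $Y_\reg$, each of them gives
the canonical bundle or its inverse. By Definition~\ref{dom} and
Remark~\ref{rules}~(i), the group $H$ is connected and~(iii) holds.
This settles the quasiaffine case.

For the affine case, we use Jouanolou's device~\cite{Jo}. Choose an
equivariant open embedding of $Z$ into an affine variety $\overline Z$,
and a finite-dimensional submodule $P\subset\Of(\overline Z)$ with
zero set $\overline Z\setminus Z$. Then
$$
X \ := \ \{(z,f)\in\overline Z\times P;\ f(z)=1\}
$$
is an affine variety. It is an affine bundle over $Z$ under the kernel
of $P\otimes\Of_Z\to\Of_Z$. Write this kernel as a quotient of
$Q\otimes\Of_Z$ with an $\SL(n)$-module $Q$. Then
$G:=\SL(n)\ltimes Q$ acts on $X$, and $Q$ acts transitively on the
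fibres of $X\to Z$. So the $G$-orbits in $X$ are the inverse images of
the orbits in $Z$, and the isotropy groups get extended by vector
groups. As $Y'$ is affine, $\varphi$ lifts to $X$. The lift has the
properties~(i), (ii) and~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Under a smooth morphism of normal varieties, the canonical algebra of
the source is locally the pullback of that of the target. By
faithfully flat descent, the conditions on $Y$ in~(ii) and~(iii)
therefore hold at $y$ if and only if they hold at a point where
$(Y,y)$ occurs.

The condition in~(iii) is thus necessary. If $H$ is a Grosshans
extension and $X$ is a small $G/H$-embedding, then the divisor class
group of $X$ is a lattice, and its Cox sheaf is locally of finite
type, see~\cite[Sections~2 and~3]{ArHa}. The canonical algebra is a
Veronese subalgebra of this sheaf, or a Laurent polynomial algebra if
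$K_X\sim0$. So the condition in~(ii) is necessary as well.

For the existence statements, shrink $Y$ so that the condition in
question holds everywhere. Let $G/H\subset X$ be the affine embedding
given by Theorem~\ref{main}. The group $G=\SL(n)\ltimes Q$ has trivial
character group and trivial Picard group. The variety $X$ is normal
with smooth locus $G/H$. Hence the boundary is small, and
$\Of(X)=\Of(G)^H$. This proves~(i).

The divisor class group of $X$ is ${\rm Pic}(G/H)=\Chi(H)$. It is a
lattice, as $H$ is connected. The Cox sheaf $\cR$ of $X$ is the direct
image from $G/H$ of the sum of the line bundles $L_\chi$, where
$\chi\in\Chi(H)$. Its algebra of sections is $\Of(G)^{H_1}$, where
$H_1$ is the common kernel of the characters of $H$. By
Theorem~\ref{main}~(iii), there is a homomorphism
$d\colon\Chi(H)\to\ZZ$ such that $L_\chi$ pulls back to the
$d(\chi)$-th power of the canonical bundle on $Y'_\reg$. Choose a
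basis of $\Chi(H)$ such that $d$ vanishes on all but at most one of
its members. Direct images commute with flat base change. Thus the
pullback of $\cR$ to $G\times Y'$ is a Laurent polynomial algebra over
the structure sheaf or over a Veronese subalgebra of the canonical
algebra.

Under the condition of~(ii), it follows that $\cR$ is of finite type.
Since $X$ is affine, $\Of(G)^{H_1}$ is finitely generated. Moreover,
$G/H_1$ is quasiaffine, being a torus torsor over $G/H$. So $H$ is a
Grosshans extension, and~(ii) is proved.

If $K_Y$ is Cartier, then, in addition, all homogeneous components of
$\cR$ are invertible. Hence $\Spec\Of(G)^{H_1}\to X$ is a torus
torsor, and $(Y,y)$ occurs on its total space. The divisor class group
of the latter is ${\rm Pic}(G/H_1)=\Chi(H_1)$. This group vanishes,
because $H_1$ is generated by the unipotent radical and a maximal
connected semisimple subgroup of $H$. This proves~(iii).
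\end{proof}

\section{Examples}
\label{sec:4}

We first verify the example of the Introduction, which needs only
Lemma~\ref{syz}.

\begin{example}
\label{hyper}
Let $\mathfrak m$ be the ideal of $0\in\KK^n$, and let $J_f$ be
generated by the partial derivatives of $f$. Choose $k\ge1$ and an
affine neighbourhood $S$ of the origin such that
$\mathfrak m^{k+1}\subset J_f$ holds on $S$. The map $x\mapsto(x,1)$
defines a smooth morphism from $S$ to
$[(\KK^n\times\Mat(n))/G_1]$, and we have
$Af=\mathfrak m^{k+1}J_f$. Let $\cN$ be the invariant ideal generated
by the differences of elements of $P$. Its pullback to $S$ is
generated by the functions
$$
f(x+a(x)x)-f(x), \qquad a\in M_k.
$$
The terms linear in $a$ generate $\mathfrak m^{k+1}J_f$, and the
higher terms lie in $\mathfrak m^{2k+2}\subset\mathfrak m^{k+1}J_f$.
Hence the pullback of $\cN$ equals $Af$, and the construction in the
proof of Lemma~\ref{syz} applies with $Z'=\KK^n\times\Mat(n)\times P$.
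Let $Y\subset S$ be the zero scheme of $f$. It follows that
$(G_1\ltimes Q)\times Y\to X$ is smooth. Its image consists of the
orbit through the origin of $Y$ and one further orbit, because $G_1$
is transitive on the set $x\ne0$, and $Q$ is transitive on the fibres
of $X$ over this set.
\end{example}

Next, consider a smooth projective variety $V$ of positive dimension
with an ample divisor $L$. The cone
$Y=\Spec\bigoplus_{m\ge0}H^0(V,mL)$ is normal, and smooth outside its
vertex. By Theorem~\ref{main}, every singular cone of this kind occurs
on an affine variety with two orbits. Here are two instances.

\begin{example}
Let $V$ be an abelian variety of dimension at least two. Then $K_Y$ is
trivial, and $Y$ is not Cohen--Macaulay, since $H^1(V,\Of)\ne0$. So
there are normal affine varieties with two orbits, and normal
quasiaffine $\SL(n)$-varieties with two orbits, which are not
Cohen--Macaulay. By Theorem~\ref{small}, the same singularity occurs
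on a factorial variety $\Spec\Of(G)^H$ with a Grosshans subgroup $H$.
\end{example}

\begin{example}
Let $V$ be the blow-up of $\PP^2$ in nine points of a smooth cubic,
chosen such that the strict transform $C\sim-K_V$ has a normal bundle
of infinite order. The sections of the canonical algebra of $Y$ form
the ring
$$
\bigoplus_{k,m\in\ZZ}H^0(V,kK_V+mL).
$$
Consider its image under restriction to $C$. The part with $m<0$
vanishes, and the part with $m=0$ equals $\KK$. For $k\le0$, the
divisor $kK_V+L$ is ample, so Kodaira vanishing gives
$H^1(V,kK_V+L-C)=0$. Therefore the part with $m=1$ has infinite
dimension, and the ring is not finitely generated.

By Theorem~\ref{small}, this normal threefold singularity occurs on no
small embedding of a homogeneous space defined by a Grosshans
extension. It does occur on a variety $\Spec\Of(G)^H$ with two orbits,
where $H$ is a connected Grosshans subgroup. The total coordinate ring
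of this variety is not finitely generated.
\end{example}

\end{document}
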